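\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Sv}{\mathsf{S}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ee}{\mathbf{e}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Delta invariants of polarized cubic surfaces at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the invariants $\delta_k$ of smooth cubic surfaces for every ample line bundle and every $k\ge 1$.
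\end{abstract}

\maketitle

Throughout, we work with complex projective varieties.

\section{Introduction}
\label{section:intro}

The $\delta$-invariant of Fujita and Odaka \cite{FO} decides whether a Fano manifold is uniformly $K$-stable \cite{FO,BJ}.
It is the limit of a sequence of finer invariants, which make sense for any polarization.
Let $L$ be an ample line bundle on a smooth variety $X$ of dimension $n$, and put $d_k=h^0(X,kL)$.
A basis $s_1,\ldots,s_{d_k}$ of $H^0(X,kL)$ gives the \emph{$k$-basis type} divisor
$$
\frac{1}{kd_k}\sum_{i=1}^{d_k}\big\{s_i=0\big\}\sim_{\mathbb{Q}}L.
$$
The infimum of the log canonical thresholds of these divisors is denoted by $\delta_k(X,L)$, and $\delta(X,L)=\lim_k\delta_k(X,L)$.
We omit $L$ when $L=-K_X$.
Rubinstein, Tian and Zhang showed that, when $kL$ is very ample, $\delta_k(X,L)$ is the best exponent in a quantized Moser--Trudinger inequality, and that it governs the existence of balanced metrics of level $k$ \cite{RTZ}.

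For a prime divisor $F$ on a birational model $\pi\colon Y\to X$, let $A(F)$ be its log discrepancy, and put
$$
w_L(F)=\sum_{j\ge 1}h^0\big(\pi^*L-jF\big),\qquad
\Sv_L(F)=\lim_{k\to\infty}\frac{w_{kL}(F)}{kd_k}=\frac{1}{L^n}\int_0^\infty\vol\big(\pi^*L-xF\big)dx.
$$
By \cite{FO} and \cite[Theorem~C]{BJ}, we have
\begin{equation}
\label{equation:valuative}
\delta_k(X,L)=\inf_F\frac{kd_kA(F)}{w_{kL}(F)},\qquad \delta(X,L)=\inf_F\frac{A(F)}{\Sv_L(F)},
\end{equation}
where $F$ runs through all prime divisors over $X$.

Now let $S$ be a smooth cubic surface.
Park and Won proved that $\delta(S)\ge\frac{36}{31}$ \cite{PW}, and Cheltsov and Zhang raised this to $\delta(S)\ge\frac{6}{5}$ \cite{CZ}.
The exact value is due to Abban and Zhuang, who also found its local version at every point of $S$.

\begin{theorem}[{\cite[Appendix~A]{AZ}}]
\label{theorem:AZ}
One has $\delta(S)=\frac{3}{2}$ if $S$ has an Eckardt point, and $\delta(S)=\frac{27}{17}$ otherwise.
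\end{theorem}

Denisova did the same for Du Val cubic surfaces \cite{Denisova}.
These results concern one polarization, and only the limit $k\to\infty$.
Beyond this setting, there are formulas for $\delta(X,L)$ on toric varieties \cite{BJ} and for $\delta_k(X)$ on toric Fano manifolds \cite{RTZ}.
Some polarizations of quintic and sextic del Pezzo surfaces are treated in \cite[Appendix~A]{Cheltsov}.
Jin, Rubinstein and Tian asked for the asymptotics of $\delta_k$, and proved that $\delta_k=\delta+O(1/k)$ when $\delta$ is computed by a divisor \cite{JRT}.
For cubic surfaces we know of no more precise result.

In this paper we treat all polarizations and all levels. The answer involves the following divisors.

\begin{definition}
\label{definition:distinguished}
A prime divisor $F$ over $S$ is \emph{distinguished} if it is one of the following:
\begin{enumerate}
\item a line on $S$, so that $A(F)=1$;
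\item the exceptional curve of the blow up of an Eckardt point, so that $A(F)=2$;
\item the exceptional curve of the $(1,2)$-weighted blow up with $\ord_F(\ell)=2$ at a point where a line $\ell\subset S$ is tangent to a smooth conic on $S$, so that $A(F)=3$;
\item the exceptional curve $F_{a,b}$ of the weighted blow up with coprime positive weights $\ord_F(\ell_1)=a$ and $\ord_F(\ell_2)=b$ at a non-Eckardt intersection point of two lines $\ell_1$ and $\ell_2$, so that $A(F)=a+b$.
\end{enumerate}
\end{definition}

There are at most $54$ divisors of types (2) and (3), and at most $135$ points occur in (4). Our main result is

\begin{theorem}
\label{theorem:main}
Let $S$ be a smooth cubic surface, let $L$ be an ample line bundle on $S$, and let $k\ge 1$. Then
$$
\delta_k(S,L)=\min_{F}\frac{kd_kA(F)}{w_{kL}(F)},\qquad \delta(S,L)=\inf_{F}\frac{A(F)}{\Sv_L(F)},
$$
where $F$ runs through the distinguished divisors only.
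In the first formula it is enough to use those $F_{a,b}$ with $a+b\le kL\cdot(\ell_1+\ell_2)$, so the minimum is taken over a finite set.
\end{theorem}

For distinguished $F$, the numbers $w_{kL}(F)$ and $\Sv_L(F)$ are obtained from the degrees of $L$ on the $27$ lines by a finite procedure, which we give in Section~\ref{section:explicit}.
In particular, $\delta_k(S,L)$ and $\delta(S,L)$ depend only on these degrees and on which triples of lines are concurrent.
For $L=-K_S$ we get a closed formula, whose limit is Theorem~\ref{theorem:AZ}.

\begin{corollary}
\label{corollary:anticanonical}
For every $k\ge 1$, one has
$$
\delta_k(S)=
\begin{cases}
\dfrac{2(3k^2+3k+2)}{4k^2+3k+3}&\text{if $S$ has an Eckardt point},\\[12pt]
\dfrac{9(3k^2+3k+2)}{17k^2+12k+13}&\text{otherwise}.
\end{cases}
$$
In particular, $\delta_k(S)>\delta(S)\ge\frac{3}{2}$ for every $k$.
\end{corollary}

The bound $\delta(S)\ge\frac{3}{2}$ extends to the whole ample cone.

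\begin{corollary}
\label{corollary:bound}
Let $L$ be ample, and let $\lambda$ be the largest degree of $L$ on a line in $S$. Then
$$
\delta(S,L)\ge\frac{3}{2\lambda}.
$$
The constant $\frac{3}{2}$ is optimal on each smooth cubic surface.
\end{corollary}

The second formula in Theorem~\ref{theorem:main} involves one parameter, the ratio $a/b$, and we do not give a closed expression for the infimum when $L$ is arbitrary.
This parameter cannot be avoided.

\begin{corollary}
\label{corollary:all-weights}
Suppose that $S$ has no Eckardt points.
Then every divisor $F_{a,b}$ with $a\ne b$ is, for some ample $L$, the only distinguished divisor that computes $\delta(S,L)$.
\end{corollary}

As in \cite{CZ}, we argue according to the tangent hyperplane section at a point, and we combine multiplicity estimates with inversion of adjunction.
From \cite{AZ} we take the idea of using bases compatible with two filtrations, and the choice of weighted blow ups.
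The main new ingredient is Proposition~\ref{proposition:mult}.
It bounds the part of a basis type divisor that lies off the tangent section by $w_L(\ell)$ for a line $\ell$, for every $L$ and with no error term.

Section~\ref{section:basic} contains results on linear systems on blow ups of $S$.
Section~\ref{section:mult} proves the multiplicity estimate, and Section~\ref{section:proof} proves Theorem~\ref{theorem:main}.
In Section~\ref{section:explicit} we compute the invariants of distinguished divisors and deduce the three corollaries.

\section{Basic tools}
\label{section:basic}

Let $S$ be a smooth cubic surface, put $H=-K_S$, and write $x_+=\max\{x,0\}$.
We use the following classical facts (see \cite[Chapters 8 and 9]{Dolgachev}).
Every effective divisor on $S$ is linearly equivalent to a sum of lines.
A nef divisor is base point free, and it is either big or equivalent to $nC$ for a conic $C$ and some $n\ge 0$.
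If $D$ is effective, then the lines $\ell$ with $D\cdot\ell<0$ are disjoint, and the moving part of $|D|$ is the nef divisor
\begin{equation}
\label{equation:mov}
\Mov(D)=D-\sum_{\ell}(-D\cdot\ell)_+\,\ell.
\end{equation}

For $P\in S$, let $T_P$ be the hyperplane section that is singular at $P$.
It is reduced and contains all lines through $P$.
At $P$ it has a node, a triple point (then $P$ is an Eckardt point), a tacnode or a cusp.
A \emph{triangle} is a hyperplane section consisting of three non-concurrent lines.
For a line $\ell$, the conic bundle $|H-\ell|$ has five singular fibers and induces a double cover $\ell\to\mathbb{P}^1$.
Its two ramification points are exactly the points $P\in\ell$ at which $T_P$ has a triple point or a tacnode.
In particular, every line lies in a triangle.

Let $L$ be a nef line bundle on $S$.
A basis of $H^0(L)$ is \emph{compatible} with a filtration if each subspace in the filtration is spanned by some of the basis vectors.
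Every basis $s_1,\ldots,s_N$ satisfies $\sum_i\ord_F(s_i)\le w_L(F)$, with equality if the basis is compatible with the filtration by $\ord_F$.

\begin{lemma}[{see \cite[Section 3]{AZ}}]
\label{lemma:two-filtrations}
Any two filtrations of a finite-dimensional vector space have a common compatible basis.
\end{lemma}

\begin{lemma}
\label{lemma:adjunction}
Let $F$ be a smooth curve on a smooth surface $Y$, let $\Delta$ be an effective $\mathbb{Q}$-divisor whose support does not contain $F$, and let $G$ be a divisor over $Y$ centered at a point $Q\in F$. Then $A_Y(G)\ge\ord_G(F)$ and
$$
\ord_G(\Delta)\le(\Delta\cdot F)_Q\big(A_Y(G)-\ord_G(F)\big).
$$
\end{lemma}

\begin{proof}
By inversion of adjunction \cite{Kollar}, the pair $(Y,F+c\Delta)$ is log canonical at $Q$ whenever $c\ge 0$ and $c(\Delta\cdot F)_Q\le 1$.
\end{proof}

Fix $P\in S$ and put $T=T_P$.
Let $\pi\colon Y\to S$ be a composition of blow ups of points over~$P$.
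The components of $\pi^{-1}(T)$ are called \emph{boundary curves}.
We say that $Y$ is a \emph{good model} if there is a rational $c\in(0,1)$ such that $(S,cT)$ is klt and $c\pi^*T-K_{Y/S}$ is effective.

\begin{lemma}
\label{lemma:good}
On a good model $Y$, every curve of negative self-intersection is a boundary curve or a $(-1)$-curve.
Moreover, $h^0(M)=\chi(M)$ for every nef divisor $M$.
\end{lemma}

\begin{proof}
The divisor $\pi^*T-K_{Y/S}\sim -K_Y$ is effective, and its support is $\pi^{-1}(T)$.
Since $T$ is ample, every other curve $\Gamma$ has $-K_Y\cdot\Gamma>0$, and adjunction gives the first assertion.
Put $B=c\pi^*T-K_{Y/S}$.
Then $(Y,B)$ is klt and $-(K_Y+B)\sim_{\mathbb{Q}}(1-c)\pi^*H$ is nef and big.
So the second assertion follows from the Kawamata--Viehweg vanishing theorem.
\end{proof}

This gives the usual way to compute $h^0(D)$ on an anticanonical surface (cf.\ \cite{Harbourne}).
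The surface $Y$ is of Fano type and has Picard rank at least $3$, so its Mori cone is spanned by finitely many negative curves.
As long as $D\cdot\Gamma<0$ for such a curve $\Gamma$, replace $D$ by $D-\Gamma$; this does not change $h^0$.
We reach either a class of negative degree with respect to a fixed ample divisor, and then $h^0(D)=0$, or a decomposition
\begin{equation}
\label{equation:reduction}
D=M+N,\qquad h^0(D)=h^0(M)=1+\tfrac{1}{2}M\cdot(M-K_Y),
\end{equation}
where $M$ is nef and $N$ is a sum of negative curves contained in every member of $|D|$.

\begin{lemma}
\label{lemma:comparison}
Let $Y$ be a good model, and let $\pi'\colon Y'\to S$ be any composition of blow ups of points.
Let $\phi\colon\Pic(Y)\to\Pic(Y')$ be an isometry that preserves the canonical class and the pull back of $H$, and sends all boundary curves to effective classes.
Then $h^0(D)\le h^0(\phi(D))$ for every $D$.
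\end{lemma}

\begin{proof}
A class $R$ on $Y'$ with $R\cdot\pi'^*H\ge 0$ has $h^2(R)=0$ by Serre duality, so $h^0(R)\ge\chi(R)$.
Hence $\phi$ sends $(-1)$-curves to effective classes.
If $D$ is effective, write $D=M+N$ as in \eqref{equation:reduction}.
Then $\phi(N)$ is effective, and $h^0(\phi(D))\ge h^0(\phi(M))\ge\chi(M)=h^0(D)$.
\end{proof}

Suppose now that $P$ is not a node of $T$.
Let $\pi\colon Y\to S$ be the minimal log resolution of $(S,T)$, which takes one, two or three blow ups.
Denote the last exceptional curve by $F$, and the proper transforms of the earlier ones by $E_1$ and $E_2$. We have
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|c}
\text{singularity}&\pi^*T&K_{Y/S}&\mathrm{lct}(S,T)\\ \hline
\text{triple point}&\widetilde{\ell}_1+\widetilde{\ell}_2+\widetilde{\ell}_3+3F&F&2/3\\
\text{tacnode}&2E_1+\widetilde{\ell}+\widetilde{C}+4F&E_1+2F&3/4\\
\text{cusp}&2E_1+3E_2+\widetilde{T}+6F&E_1+2E_2+4F&5/6
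\end{array}
$$
Thus $Y$ is a good model, and so is the blow up of $P$.
In each case there are three boundary curves $Z_1,Z_2,Z_3$ besides $F$.
They are disjoint, each meets $F$ once, and
\begin{equation}
\label{equation:star}
-K_Y\sim 2F+Z_1+Z_2+Z_3.
\end{equation}
So a $(-1)$-curve outside the boundary is disjoint from $F$ and meets exactly one $Z_i$.

\begin{lemma}
\label{lemma:linear}
Let $G$ be the exceptional curve of the weighted blow up of the point $Q=F\cap Z_i$ with $\ord_G(F)=a$ and $\ord_G(Z_i)=b$.
Then $A(G)=aA(F)+bA(Z_i)$ and
$$
w_L(G)=a\,w_L(F)+b\,w_L(Z_i).
$$
\end{lemma}

\begin{proof}
The formula for $A(G)$ is standard. We may assume that $i=1$.
Put $D=\pi^*L-mF-nZ_1$ and $V_{m,n}=H^0(D)\subseteq H^0(L)$.
We claim that a section of $D$ vanishing at $Q$ lies in $V_{m+1,n}+V_{m,n+1}$.

We may assume that $D$ is effective, and write $D=M+N$ as in \eqref{equation:reduction}.
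The claim is clear if $N$ contains $F$ or $Z_1$.
Otherwise $Q\notin N$ by \eqref{equation:star}, and we may work with sections of $M$.
If $M\cdot F=0$, a section that vanishes at $Q$ vanishes on $F$.
If $M\cdot F>0$, then $M+\epsilon F+\epsilon^2(Z_2+Z_3)$ is nef and big for small $\epsilon>0$, because it has positive degree on $F$, $Z_2$ and $Z_3$.
Since
$$
M-F-Z_1\sim K_Y+M+F+Z_2+Z_3,
$$
the Kawamata--Viehweg theorem gives $H^1(M-F-Z_1)=0$.
The claim now follows from the exact sequence
$$
0\to\mathcal{O}_Y(M-F-Z_1)\to\mathcal{O}_Y(M-F)\oplus\mathcal{O}_Y(M-Z_1)\to\mathcal{I}_Q(M)\to 0.
$$

Choose a basis $(s_j)$ of $H^0(L)$ compatible with both $\ord_F$ and $\ord_{Z_1}$, and let $m_j$ and $n_j$ be the two orders of $s_j$.
By the claim, no non-trivial combination of the $s_j$ with $(m_j,n_j)=(m,n)$ vanishes at $Q$ as a section of $D$.
Hence the pairs $(m_j,n_j)$ are distinct, and near $Q$ the section $s_j$ is a unit times $x^{m_j}y^{n_j}$, where $x$ and $y$ are equations of $F$ and $Z_1$.
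Such a basis is compatible with $\ord_G$, and $w_L(G)=\sum_j(am_j+bn_j)$.
\end{proof}

\section{Multiplicity estimates}
\label{section:mult}

Fix $P\in S$, put $T=T_P$, and let $\theta\in H^0(H)$ be an equation of $T$.
Let $\pi\colon\widetilde{S}\to S$ be the blow up of $P$, let $E$ be its exceptional curve, and fix $Q\in E$.
For a non-zero section $s$ of a line bundle on $S$, let $\Delta_s$ be the divisor of $s$ with all components of $T$ removed, and put
$$
\nu(s)=\big(\widetilde{\Delta}_s\cdot E\big)_Q\le\mult_P(\Delta_s).
$$
Our aim is to bound the sum of $\nu$ over a suitable basis.

\begin{lemma}
\label{lemma:span}
Let $M$ be a nef divisor on $S$, let $d=H\cdot M$, and let $j\ge 1$.
Let $U\subseteq H^0(T,M|_T)$ be spanned by the restrictions of the sections $s\in H^0(M)$ with $\nu(s)\ge j$.
If $U\ne 0$, then $2j\le d$ and $\dim U\le\max\{d-2j,1\}$.
\end{lemma}

\begin{proof}
If $\nu(s)\ge j$, then $2j\le\Delta_s\cdot T\le d$.

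Suppose first that $M\cdot Z\ge j$ for each component $Z$ of $T$ through $P$.
If $\nu(s)\ge j$, then either $\mult_P(s)>j$, or the tangent cone of $s$ is $j$ times the direction $Q$.
So $\dim U\le 1+\dim U'$, where $U'$ consists of the restrictions of the sections of multiplicity at least $j+1$ at $P$.
It remains to show that $\dim U'\le(d-2j-1)_+$.
If $P$ is an Eckardt point, restriction to the three lines gives $\dim U'\le d-3j$, which is enough.
Otherwise $\mult_P(T)=2$, the proper transform $\widetilde{T}$ is reduced and connected, and $\omega_{\widetilde{T}}=\mathcal{O}(-E)|_{\widetilde{T}}$ has degree $-2$.
The line bundle $\mathcal{N}=\mathcal{O}(\pi^*M-jE)|_{\widetilde{T}}$ has total degree $d-2j$ and non-negative degree on each component.
Therefore
$$
\dim U'\le h^0\big(\omega_{\widetilde{T}}\otimes\mathcal{N}\big)=d-2j-1+h^0\big(\mathcal{N}^{-1}\big)\le(d-2j-1)_+.
$$

Now suppose that $M\cdot Z<j$ for a component $Z$ through $P$.
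Since $\Delta_s\cdot Z\ge j$ whenever $\nu(s)\ge j$, the curve $Z$ is not nef, so it is a line $\ell_1$.
Put $p_1=M\cdot\ell_1$ and $e=j-p_1\ge 1$.
The same inequality shows that $s$ vanishes along $\ell_1$ to order at least $e$.
Thus $\dim U\le\dim U''$, where $U''$ consists of the restrictions to the conic $C=T-\ell_1$ of the sections of $M-e\ell_1$ of multiplicity at least $j$ at $P$.

If $C$ is irreducible, then $(M-e\ell_1)\cdot C=d-j-e$, so $\dim U''\le(d-2j-e+1)_+\le d-2j$.

Let $C=\ell_2+\ell_3$ with $P\in\ell_2$, and put $p_i=M\cdot\ell_i$.
As $\ell_1+\ell_2$ is nef, we have $p_1+p_2\ge\Delta_s\cdot(\ell_1+\ell_2)\ge 2j$.
Suppose that $P\notin\ell_3$.
The restrictions to $\ell_3$ span a space of dimension at most $(p_3-e+1)_+\le p_3$.
An element of $U''$ that vanishes on $\ell_3$ has $j+1$ prescribed zeros on $\ell_2$, and such elements form a space of dimension at most $p_2-e-j=p_1+p_2-2j$.
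So $\dim U''\le d-2j$.
If $P\in\ell_3$, then also $p_1+p_3\ge 2j$, and restriction to the two lines gives
$$
\dim U''\le(p_2-e-j+1)+(p_3-e-j+1)\le(p_1+p_2-2j+1)+(p_3-1)=d-2j.
$$
This covers all cases.
\end{proof}

For a divisor $D$ on $S$, put $\rho(D)=h^0(D)-h^0(D-H)$.
This is the dimension of the restriction of $H^0(D)$ to a smooth hyperplane section.
Hence $\rho$ does not decrease when we add a line, or any effective divisor, to $D$.
By Riemann--Roch and vanishing, $\rho(M)=H\cdot M$ if $M$ is nef and big.
For a conic $C$ and $n\ge 0$ we have $\rho(nC)=n+1$.

\begin{lemma}
\label{lemma:line}
Let $M$ be nef and big, let $d=H\cdot M$, and let $\ell$ be a line on which $M$ has the smallest degree. Then
$$
\sum_{j\ge 1}\rho(M-j\ell)\ge\frac{d^2-2d}{4}+1\ge\sum_{1\le j\le d/2}\max\{d-2j,1\}.
$$
\end{lemma}

\begin{proof}
The last sum is $\frac{1}{4}(d^2-2d)+1$ for even $d$ and $\frac{1}{4}(d-1)^2$ for odd $d$. This gives the second inequality.

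Consider all contractions $S\to\mathbb{P}^2$ with exceptional curves $\ee_1,\ldots,\ee_6$ such that $\ee_6=\ell$.
Write $M=a\hh-\sum a_i\ee_i$, where $\hh$ is the pull back of a line, and choose the contraction so that $a$ is minimal.
We may assume that $a_1\ge\cdots\ge a_6\ge 0$.
The quadratic transformation at the first three points shows that $a\ge a_1+a_2+a_3$.
With $a_7=0$, we have
\begin{multline*}
M=(a-a_1-a_2-a_3)\hh+(a_1-a_2)(\hh-\ee_1)+(a_2-a_3)(2\hh-\ee_1-\ee_2)\\
+\sum_{i=3}^6(a_i-a_{i+1})(3\hh-\ee_1-\cdots-\ee_i).
\end{multline*}
So $M$ is a sum of classes $R$ from the table below.
For $0\le j\le\frac{1}{2}H\cdot R$ the class $R-j\ell$ is effective, and the table lists $H\cdot\Mov(R-j\ell)$.
$$
\begin{array}{l|cccc}
R&j=0&j=1&j=2&j=3\\ \hline
\hh&3&2&&\\
\hh-\ee_1&2&0&&\\
2\hh-\ee_1-\ee_2&4&3&0&\\
3\hh-\ee_1-\ee_2-\ee_3&6&5&4&0\\
3\hh-\ee_1-\cdots-\ee_4&5&4&3&\\
3\hh-\ee_1-\cdots-\ee_5&4&3&2&\\
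3\hh-\ee_1-\cdots-\ee_6&3&2&&
\end{array}
$$
Each entry is at least $H\cdot R-2j$, and it is strictly larger if $H\cdot R$ is odd and $j\ge 1$.

Let $q$ be the number of summands of odd degree, and put $r=\frac{1}{2}(d-q)\ge q$.
For $1\le j\le r$, distribute $j$ copies of $\ell$ among the summands, first giving one to each summand of odd degree.
Since $H\cdot\Mov(\,\cdot\,)$ is superadditive, we see that $M-j\ell$ is effective and
$$
H\cdot\Mov(M-j\ell)\ge d-2j+\min\{j,q\}.
$$
For $j<r$ the divisor $M-j\ell$ is big, because $M$ is big and $M-r\ell$ is effective.
So the right hand side is then a lower bound for $\rho(M-j\ell)$.
For $j=r$ the right hand side is $2q$, and $\rho(M-r\ell)\ge q+1$ whether or not the moving part is big.
Adding up, we get
$$
\sum_{j=1}^r\rho(M-j\ell)\ge r(d-r-1)+\frac{q(q+1)}{2}-q+1=\frac{d^2-2d+q^2}{4}+1,
$$
which implies the first inequality.
\end{proof}

\begin{proposition}
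\label{proposition:mult}
Let $L$ be a nef line bundle, and let $\ell$ be a line on which $L$ has the smallest degree.
Let $s_1,\ldots,s_N$ be a basis of $H^0(L)$ compatible with the filtration by the subspaces $\theta^iH^0(L-iH)$. Then
$$
\nu(s_1)+\cdots+\nu(s_N)\le w_L(\ell).
$$
\end{proposition}

\begin{proof}
For each $i\ge 0$ such that $L-iH$ is effective, put $M_i=\Mov(L-iH)$.
The line $\ell$ also has the smallest degree for $M_i$.
Indeed, either $M_i=L-iH$, or $(L-iH)\cdot\ell<0$ and then $M_i\cdot\ell=0$ by \eqref{equation:mov}.

Take the basis vectors that are divisible by $\theta^i$ but not by $\theta^{i+1}$.
Divide them by $\theta^i$ and by the equation of the fixed part of $|L-iH|$.
This does not change $\nu$, because every line through $P$ lies in $T$.
We obtain a set $\mathcal{B}_i\subset H^0(M_i)$ whose restrictions to $T$ are linearly independent.
We claim that
$$
\sum_{s\in\mathcal{B}_i}\nu(s)=\sum_{j\ge 1}\#\big\{s\in\mathcal{B}_i\ \big|\ \nu(s)\ge j\big\}\le\sum_{j\ge 1}\rho(M_i-j\ell).
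$$
If $M_i$ is big, this follows from Lemmas~\ref{lemma:span} and~\ref{lemma:line}.
If $M_i=0$, it is trivial.
Let $M_i=nC$ for a conic $C$ and $n\ge 1$.
A section with $\nu(s)\ge j$ vanishes to order at least $j$ along the member of $|C|$ through $P$.
So $j\le n$, and $\mathcal{B}_i$ contains at most $n-j+1$ such sections.
Since $C\cdot\ell=0$, the class $C-\ell$ is effective, and $\rho(nC-j\ell)\ge\rho((n-j)C)=n-j+1$.
This proves the claim. Hence
$$
\sum_{m=1}^N\nu(s_m)\le\sum_{j\ge 1}\sum_{i\ge 0}\rho(L-iH-j\ell)=\sum_{j\ge 1}h^0(L-j\ell)=w_L(\ell),
$$
as required.
\end{proof}

\section{Proof of the main result}
\label{section:proof}

Say that a prime divisor $G$ over $S$ is \emph{dominated} if there are finitely many distinguished divisors $F_1,\ldots,F_r$ such that
$$
\frac{w_L(G)}{A(G)}\le\max_i\frac{w_L(F_i)}{A(F_i)}
$$
for all nef line bundles $L$. It is enough to find such an inequality with all $F_i$ dominated.
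We will show that every $G$ is dominated.

If $G$ is a curve on $S$, then $G-\ell$ is equivalent to an effective divisor for some line $\ell$, so $w_L(G)\le w_L(\ell)$.
Thus we may assume that the center of $G$ is a point $P$. Put $T=T_P$.
Blow up $P$, and then make the fewest further blow ups that give a log resolution of $(S,T)$.
Call a divisor \emph{toric} if it is an exceptional curve of this resolution, or appears after further blow ups of nodes of the boundary lying over $P$.

\begin{lemma}
\label{lemma:toric}
If all toric divisors over $P$ are dominated, then so is $G$.
\end{lemma}

\begin{proof}
Starting from the log resolution, blow up the center of $G$ as long as it is a node of the boundary. This process stops.
If $G$ is not toric, we arrive at a surface $Y$ on which the center of $G$ is a point $O$ that lies on exactly one boundary curve $F$, and $F$ is toric.
Let $Q\in E$ be the image of $O$ on the blow up of $P$.

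By Lemma~\ref{lemma:two-filtrations}, there is a basis $s_1,\ldots,s_N$ of $H^0(L)$ compatible with $\ord_G$ and with the filtration in Proposition~\ref{proposition:mult}.
Put $D=\sum_i\{s_i=0\}$.
Near $O$, the pull back of $D$ is $\ord_F(D)F+\Delta$, where $\Delta$ is the proper transform of $\sum_i\Delta_{s_i}$.
The pull back of $E$ to $Y$ contains $F$.
So the projection formula and Proposition~\ref{proposition:mult} give
$$
(\Delta\cdot F)_O\le\sum_i\nu(s_i)\le w_L(\ell)
$$
for one of the $27$ lines $\ell$. Put $g=\ord_G(F)$. By Lemma~\ref{lemma:adjunction},
$$
w_L(G)=\ord_G(D)\le g\,w_L(F)+\big(A_Y(G)-g\big)w_L(\ell).
$$
Since $A(G)=gA(F)+(A_Y(G)-g)$, the divisor $G$ is dominated.
\end{proof}

So we may assume that $G$ is toric. There are four cases:
\begin{enumerate}
\item $T$ has a node at $P$;
\item $T$ has a triple point at $P$;
\item $T$ has a tacnode at $P$;
\item $T$ has a cusp at $P$.
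\end{enumerate}
We will apply Lemma~\ref{lemma:comparison} to two surfaces obtained from $S$ by the same number of blow ups.
In this section, $\phi$ is the identity on $\Pic(S)$ and matches the total transforms of the exceptional curves in the order in which they appear.

\subsection{Case 1}
Here $G$ is given by weights $(a,b)$ on the two branches of $T$.
It lies on a surface $Y$ obtained from $S$ by blowing up nodes of the boundary.
The pair $(S,T)$ is log canonical, and every exceptional curve $F$ of $Y\to S$ has $\ord_F(T)=A(F)$.
Taking $c$ close to $1$, we see that $Y$ is a good model.

If $T$ is a triangle, then $G$ is distinguished.
Otherwise choose a triangle $\ell_1+\ell_2+\ell_3$, where $\ell_1$ is the line contained in $T$ if $T$ is reducible.
Construct $Y'$ by the same sequence of blow ups over $\ell_1\cap\ell_2$, with $\ell_1$ and $\ell_2$ in place of the two branches of $T$, and with $\ell_1$ corresponding to itself if $T$ is reducible.
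Then $\phi$ sends exceptional curves to exceptional curves, and $G$ to $F_{a,b}$.
If $T$ is irreducible, then $\phi(\widetilde{T})=\widetilde{\ell}_1+\widetilde{\ell}_2+\widetilde{\ell}_3$.
If $T=\ell_1+C$, then $\phi(\widetilde{\ell}_1)=\widetilde{\ell}_1$ and $\phi(\widetilde{C})=\widetilde{\ell}_2+\widetilde{\ell}_3$.
Lemma~\ref{lemma:comparison} gives $w_L(G)\le w_L(F_{a,b})$.
Both divisors have log discrepancy $a+b$, so $G$ is dominated.

\subsection{Case 2}
The four boundary curves $F,Z_1,Z_2,Z_3$ on the minimal log resolution are distinguished.
The remaining toric divisors are dominated by Lemma~\ref{lemma:linear}.

\subsection{Case 3}
We have $T=\ell+C$. The curve $F$ is distinguished, and $\ell$ and $C$ are dominated.
By Lemma~\ref{lemma:linear}, it remains to treat $E_1$.
Choose a triangle $\ell+\ell_2+\ell_3$, and apply Lemma~\ref{lemma:comparison} to the blow up of $P$ and the blow up of $\ell\cap\ell_2$.
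As in Case 1, boundary curves go to effective classes. Hence $w_L(E_1)\le w_L(F_{1,1})$, and $E_1$ is dominated.

\subsection{Case 4}
Let $Y$ be the minimal log resolution of $(S,T)$.
By Lemma~\ref{lemma:linear}, it is enough to treat $E_1$, $E_2$ and $F$.
Choose a line $\ell$ and a point $P'\in\ell$ at which $T_{P'}$ has a tacnode or a triple point.
To construct $Y'$, blow up $P'$, then the point corresponding to the direction of $\ell$, and then the intersection of the two exceptional curves.
The map $\phi$ sends $E_1,E_2,F$ to the exceptional curves $E_1',E_2',F'$ on $Y'$, and the log discrepancies are $2,3,5$ on both sides.

The orders of $T_{P'}$ along $E_1',E_2',F'$ are $2,4,6$ for a tacnode and $3,4,7$ for a triple point.
So the class
$$
\phi(\widetilde{T})=\pi'^*H-2E_1'-3E_2'-6F'
$$
is effective.
By Lemma~\ref{lemma:comparison}, the values of $w_L$ on $E_1,E_2,F$ do not exceed its values on $E_1',E_2',F'$, respectively.
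The latter divisors are dominated by Cases 2 and 3 and Lemma~\ref{lemma:toric}.

\subsection{End of the proof}
We have shown that every divisor over $S$ is dominated.
Apply this to $kL$, and also let $k\to\infty$.
We see that both infima in \eqref{equation:valuative} may be taken over distinguished divisors.

It remains to bound the weights at level $k$.
Take a basis $(s_i)$ of $H^0(kL)$ compatible with $F_{a,b}$.
For $t\in[0,1]$, let $v_t$ be the monomial valuation with $v_t(\ell_1)=t$ and $v_t(\ell_2)=1-t$.
The function $f(t)=\sum_iv_t(s_i)$ is piecewise linear, and $f(\frac{a}{a+b})=w_{kL}(F_{a,b})/(a+b)$.
It attains its maximum at an end point or at a break point.
At the end points it is bounded by $w_{kL}(\ell_1)$ or $w_{kL}(\ell_2)$.
A break point is $t=\frac{a'}{a'+b'}$, where $(b',-a')$ is the primitive direction of a compact edge of the Newton polygon of some $s_i$.
There $f(t)\le w_{kL}(F_{a',b'})/(a'+b')$.
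If $\Delta$ is the divisor of this $s_i$ with $\ell_1$ and $\ell_2$ removed, then
$$
a'+b'\le\Delta\cdot\ell_1+\Delta\cdot\ell_2\le kL\cdot(\ell_1+\ell_2),
$$
because $\ell_1+\ell_2$ is nef. This proves Theorem~\ref{theorem:main}.

\section{Explicit computations}
\label{section:explicit}

Every distinguished divisor $F$ lies on a good model $\pi\colon Y\to S$. We list the negative curves on these models.
Then \eqref{equation:reduction} computes $w_L(F)$, and Zariski decomposition computes $\Sv_L(F)$, from intersection numbers alone.

Let $L$ be an ample $\mathbb{Q}$-divisor, and let $\tau$ be the largest $x$ for which $\pi^*L-xF$ is pseudoeffective.
For $0\le x<\tau$, let $\psi(x)$ be the degree on $F$ of the positive part of $\pi^*L-xF$.
By \cite[Theorem~6.4]{LM}, the negative part does not contain $F$, and $\psi(x)$ is the length of a vertical slice of an Okounkov body of $\pi^*L$.
So $\psi$ is concave, and
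\begin{equation}
\label{equation:psi}
\int_0^\tau\psi(x)dx=\frac{L^2}{2},\qquad \Sv_L(F)=\frac{2}{L^2}\int_0^\tau x\psi(x)dx.
\end{equation}
Given a formula for $\psi$, one finds $\tau$ as the smallest solution of the first equation.

\subsection{Divisors of types (1), (2) and (3)}
If $F$ is a line $\ell$, take $Y=S$. By \eqref{equation:mov},
$$
\psi(x)=L\cdot\ell+x-\sum_{\ell'\cdot\ell=1}(x-L\cdot\ell')_+.
$$

For types (2) and (3), take the minimal log resolution of $(S,T_P)$. Put $n_i=-Z_i^2$ and $p_i=\pi^*L\cdot Z_i$.
For type (2), the $Z_i$ are the transforms of the three lines, and $n_i=2$.
For type (3), they are $E_1,\widetilde{\ell},\widetilde{C}$, and $(n_1,n_2,n_3)=(2,3,2)$.
By \eqref{equation:star}, a $(-1)$-curve $\Gamma$ outside the boundary meets a single $Z_i$, and its degree $\pi^*H\cdot\Gamma$ is the coefficient of $Z_i$ in $\pi^*T_P$.
Hence these curves are the lines not contained in $T_P$ and, for type (3), the transforms of the conics that cross $\ell$ transversally at $P$.

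\begin{lemma}
\label{lemma:star-volume}
For types (2) and (3), one has $\psi(x)=x-z_1(x)-z_2(x)-z_3(x)$, where $z_i(x)$ is the least $z\ge 0$ such that
$$
n_iz-\sum_{\Gamma\cdot Z_i=1}(z-\pi^*L\cdot\Gamma)_+\ge x-p_i.
$$
Here $\Gamma$ runs through the $(-1)$-curves outside the boundary.
\end{lemma}

\begin{proof}
Let $z_i$ be the coefficient of $Z_i$ in the negative part of $\pi^*L-xF$.
The $(-1)$-curves in the negative part are disjoint, so a curve $\Gamma$ meeting $Z_i$ has coefficient $(z_i-\pi^*L\cdot\Gamma)_+$.
The displayed inequality for $z=z_i$ says that the positive part has non-negative degree on $Z_i$, and it is an equality if $z_i>0$.
In that case, negative definiteness shows that fewer than $n_i$ of these curves $\Gamma$ occur.
So the left hand side is strictly increasing on $[0,z_i]$.
\end{proof}

\subsection{Divisors of type (4)}
Let $\ell_1+\ell_2+\ell_3$ be a triangle, and let $Y$ be obtained by blowing up nodes of the boundary over $\ell_1\cap\ell_2$.
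The boundary is an anticanonical cycle of curves $B_u$.
We use the labels $u=(1,0),(0,1),(-1,1)$ for $\ell_1,\ell_2,\ell_3$, and $u=(a,b)$ for $F_{a,b}$.
Let $\widehat{Y}$ be the smooth toric surface whose rays are spanned by the vectors $\pm u$.
For $D=\sum c_uB_u$, put $\widehat{D}=\sum c_u(\widehat{B}_u+\widehat{B}_{-u})$. Then
$$
\widehat{D}\cdot\widehat{B}_{\pm u}=D\cdot B_u.
$$
Indeed, this holds for $Y=S$, when $\widehat{Y}$ is the sextic del Pezzo surface, and it is preserved by the blow ups.
This reflects the description of the affine manifold of a cubic surface as $\mathbb{R}^2/\pm 1$ (see \cite{GHKS}).
For a label $v$, the effective divisor $R_v=\sum_u|\det(u,v)|B_u$ has degree $2$ on $B_v$ and degree $0$ on the other boundary curves. In particular, it is nef.

\begin{lemma}
The $(-1)$-curves outside the boundary are exactly the classes $\Gamma$ such that $\Gamma^2=K_Y\cdot\Gamma=-1$ and $\Gamma\cdot B_u\ge 0$ for all $u$.
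\end{lemma}

\begin{proof}
Such a class $\Gamma$ is effective by Riemann--Roch. It has non-zero degree on exactly one curve $B_v$, so $R_v\cdot\Gamma=0$.
By Lemma~\ref{lemma:good}, there is a $(-1)$-curve $\Gamma'$ outside the boundary with $\Gamma\cdot\Gamma'<0$. Then $\Gamma-\Gamma'$ is effective.
We have $\chi(\Gamma'-\Gamma)=-\Gamma\cdot\Gamma'>0$, and $h^2(\Gamma'-\Gamma)=0$ because $R_v\cdot(K_Y+\Gamma-\Gamma')<0$.
So $\Gamma'-\Gamma$ is effective too, and $\Gamma=\Gamma'$.
\end{proof}

When $L$ is supported on the triangle, there is a closed formula.

\begin{lemma}
\label{lemma:hexagon}
Let $L=c_1\ell_1+c_2\ell_2+c_3\ell_3$ be ample, with $c_i\in\mathbb{Z}$, and put
$$
\Pi=\big\{m\in\mathbb{R}^2\ \big|\ |m_1|\le c_1,\ |m_2|\le c_2,\ |m_1-m_2|\le c_3\big\}.
$$
Then
$$
w_L(F_{a,b})=\sum_{m\in(\Pi\cap\mathbb{Z}^2)/\pm 1}\big(ac_1+bc_2-|am_1+bm_2|\big),
$$
and $\Sv_L(F_{a,b})$ is the average of the same function over $\Pi$.
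This also holds for $F_{1,0}=\ell_1$ and $F_{0,1}=\ell_2$.
\end{lemma}

\begin{proof}
For $D=\sum c_uB_u$, the number $h^0(\widehat{D})$ counts the lattice points $m$ with $|\langle m,u\rangle|\le c_u$ for all $u$.
It is enough to show that $h^0(D)$ counts the same points up to sign, and to apply this to $D=\pi^*L-jF_{a,b}$.
If $D\cdot B_u<0$, then subtracting $B_u$ from $D$ changes neither $h^0(D)$ nor $h^0(\widehat{D})$.
If some $c_v$ is negative, then both numbers vanish, since $R_v\cdot D=2c_v$.
So we may assume that $c_u\ge 0$ and $D\cdot B_u\ge 0$ for all $u$.
Then $D$ and $\widehat{D}$ are nef, and $h^0(\widehat{D})=1+D\cdot(D-K_Y)=2h^0(D)-1$.
\end{proof}

\subsection{Proof of Corollary~\ref{corollary:anticanonical}}
Put
$$
\alpha_k=\frac{k(k^2+1)}{2},\qquad \beta_k=1^2+\cdots+k^2.
$$
Then $d_k=\frac{1}{2}(3k^2+3k+2)$ and $kd_k=\alpha_k+3\beta_k$.

Let $F$ be of type (2) or (3).
Choose coordinates $[x:y:z:t]$ in which $P=[0:0:0:1]$ and $S$ is given by $zq=g$, where $q$ is a quadratic form with $q(0,0,0,1)=1$.
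We can arrange that $g=xy(x+y)$ for type (2), and $g=y(yt-x^2)$ for type (3).
Give the coordinates the weights $(1,1,3,0)$ and $(1,2,4,0)$, respectively, and let $e$ be the weight of $z$.
In the chart $t=1$, the valuation $\ord_F$ is monomial in $x$ and $y$ with these weights, and $z$ has initial form $g(x,y,1)$.

The $d_k$ monomials of degree $k$ that are not divisible by $t^2z$ are linearly independent modulo the irreducible polynomial $t^2z-g$.
Thus their initial forms $x^iy^jg(x,y,1)^l$ are linearly independent.
So these monomials form a basis of $H^0(kH)$ compatible with $\ord_F$.
The weights of the four coordinates add up to $A(F)+e$, and therefore
$$
w_{kH}(F)=\big(A(F)+e\big)\bigg(\binom{k+3}{4}-\binom{k}{4}\bigg)-e\binom{k}{3}=A(F)\alpha_k+e\beta_k.
$$
Hence $w_{kH}(F)/A(F)$ is $\alpha_k+\frac{3}{2}\beta_k$ for type (2), and $\alpha_k+\frac{4}{3}\beta_k$ for type (3).

For types (1) and (4), apply Lemma~\ref{lemma:hexagon} with $c_1=c_2=c_3=k$.
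The hexagon is invariant under exchanging $m_1$ and $m_2$, so $\sum|am_1+bm_2|\ge\frac{a+b}{2}\sum|m_1+m_2|$.
The $3i$ pairs $\pm m$ on the boundary of the hexagon of size $i$ contribute
$$
\sum_{j=0}^{i-1}\big((i+j)+(2i-j)+|i-2j|\big)=3i^2+\Big\lceil\frac{i^2}{2}\Big\rceil\ge\frac{7}{2}i^2
$$
to the last sum. Thus $w_{kH}(F)/A(F)\le kd_k-\frac{7}{4}\beta_k=\alpha_k+\frac{5}{4}\beta_k$.

If $S$ has no Eckardt points, then divisors of type (3) exist.
By Theorem~\ref{theorem:main}, $\delta_k(S)$ equals $kd_k/(\alpha_k+\frac{3}{2}\beta_k)$ if $S$ has an Eckardt point, and $kd_k/(\alpha_k+\frac{4}{3}\beta_k)$ otherwise.
These are the stated values. They exceed their limits by
$$
\frac{3k-1}{2(4k^2+3k+3)}\qquad\text{and}\qquad\frac{45(3k-1)}{17(17k^2+12k+13)},
$$
respectively.

\subsection{Proof of Corollary~\ref{corollary:bound}}
Rescale $L$ so that $\lambda=1$.
We must show that $\Sv_L(F)\le\frac{2}{3}A(F)$ for distinguished $F$.
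By \eqref{equation:psi}, $\Sv_L(F)$ is the mean of $x$ for the density $\psi$, extended by zero beyond $\tau$.
If $\psi_0$ is another density and $\psi/\psi_0$ is non-increasing, then this mean is at most the mean for $\psi_0$.
By concavity, $\psi(x)/x$ is non-increasing. In particular, $\Sv_L(F)\le\frac{2}{3}\tau$.

Let $F$ be of type (1) or (4). Then $\pi^*H-xF$ is not pseudoeffective for $x>A(F)$, since it has negative degree on the nef divisor $R_v$, where $F=B_v$.
As $H-L$ is nef, we get $\tau\le A(F)$, which is enough.

Let $F$ be of type (2) or (3).
By Lemma~\ref{lemma:star-volume}, the function $z_i$ has slope at least $1/n_i$ for $x>p_i$.
We have $p_i\le 1$ for type (2), while $p_1=0$, $p_2\le 1$ and $p_3\le 2$ for type (3).
Put $(x_0,x_1,\kappa)=(1,3,\frac{1}{2})$ and $(2,4,\frac{1}{3})$, respectively.
For $x_0<x<\tau$, the slope of $\psi$ is at most $-\kappa$, and $\psi(x)\le\kappa(x_1-x)$.
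Hence $\tau\le x_1$, and $\psi(x)/(x_1-x)$ is non-increasing on $[x_0,x_1)$.
So we can take for $\psi_0$ the triangular density on $[0,x_1]$ with peak at $x_0$.
This gives $\Sv_L(F)\le\frac{1}{3}(x_0+x_1)=\frac{2}{3}A(F)$.

Finally, let $L=H+t\ell$ for a line $\ell$ and a rational $t\in(0,1)$. Then $\lambda=1+t$.
For $F=\ell$ we have $\psi(x)=1-t+x$ and $\tau=1+t$.
So $\Sv_L(\ell)/\lambda\to\frac{2}{3}$ as $t\to 1$, and the constant is optimal.

\subsection{Proof of Corollary~\ref{corollary:all-weights}}
Let $\ell_1+\ell_2+\ell_3$ be a triangle.
For rational $c\ge 4$ and $0<\epsilon<\frac{1}{2}$, put
$$
L=L_\epsilon=(c+\epsilon)\ell_1+(c-\epsilon)\ell_2+\ell_3,\qquad s_0=\epsilon\big(12c-6-8\epsilon^2\big).
$$
Then $L$ is ample and $L^2=4c-1-4\epsilon^2$.
By taking $\epsilon$ small and solving for $c$, we can make $s_0$ any given rational number in $(0,1)$.
We show that the divisor $F_{a,b}$ over $\ell_1\cap\ell_2$ with $\frac{a-b}{a+b}=s_0$ is then the only distinguished divisor that computes $\delta(S,L)$.
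This is enough, since we may exchange $\ell_1$ and $\ell_2$.

For any $(a,b)$, put $s=\frac{a-b}{a+b}\in[-1,1]$.
In the coordinates $\xi=\frac{1}{2}(m_1+m_2)$ and $\eta=\frac{1}{2}(m_1-m_2)$, the half of $\Pi$ on which $am_1+bm_2\ge 0$ is given by $|\eta|\le\frac{1}{2}$ and $-s\eta\le\xi\le c-|\eta-\epsilon|$.
Lemma~\ref{lemma:hexagon}, applied to a multiple of $L$, gives
\begin{equation}
\label{equation:parabola}
\begin{split}
\frac{\Sv_L(F_{a,b})}{a+b}&=c+s\epsilon-\frac{2}{L^2}\int_{-1/2}^{1/2}\big(c-|\eta-\epsilon|+s\eta\big)^2d\eta\\
&=\frac{12c^2-1-12\epsilon^2+2ss_0-s^2}{6L^2}.
\end{split}
\end{equation}
This has a unique maximum $\gamma$, attained at $s=s_0$.
Since $s_0^2>12\epsilon^2$, we have $6L^2\gamma>12c^2-1$. In particular, $\gamma>2$.

Consider the conic bundle $|\ell_1+\ell_2|$.
Let $F$ be a component of a second singular fiber, or a divisor of type (4) over its node.
There is an element of the Weyl group of $\Pic(S)$ that exchanges $\ell_1$ with $\ell_2$, exchanges the components of a third singular fiber, and fixes $\ell_3$ and the components of the other fibers.
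So Lemma~\ref{lemma:comparison} gives $\vol(\pi^*L_\epsilon-xF)=\vol(\pi^*L_{-\epsilon}-xF)$.
By log-concavity of the volume, this is at most $\vol(\pi^*L_0-xF)$.
Formula \eqref{equation:parabola} with $\epsilon=0$ applies to every singular fiber.
Hence $6L^2\Sv_L(F)/A(F)\le 12c^2-1$, so that $\Sv_L(F)<\gamma A(F)$.

It follows that $\Sv_L(Z)<\gamma$ for every component $Z$ of a fiber, because $\Sv_L(Z)\le\Sv_L(\ell_1)$ for a smooth fiber $Z$.
The degree of $L$ on a fiber is $2$. So a line $\ell$ that lies in no fiber has $\Sv_L(\ell)\le 2<\gamma$.
Each remaining distinguished divisor $F$ is centered at a smooth point $P$ of a fiber. Let $Z$ be the component of this fiber through $P$.
Write a basis type divisor of $L$ as $eZ+\Delta$, where $\Delta$ does not contain $Z$. Then $(\Delta\cdot Z)_P\le 2$, and Lemma~\ref{lemma:adjunction} yields
$$
\Sv_L(F)\le\ord_F(Z)\Sv_L(Z)+2\big(A(F)-\ord_F(Z)\big)<\gamma A(F).
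$$
By Theorem~\ref{theorem:main}, we conclude that
$$
\delta(S,L)=\frac{1}{\gamma}=\frac{6(4c-1-4\epsilon^2)}{12c^2-1-12\epsilon^2+s_0^2},
$$
and that exactly one distinguished divisor attains this value.

\end{document}
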